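\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assums}[theo]{Assumptions}
\theoremstyle{remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\St}{\mathcal S}
\newcommand{\me}{\mathsf e}
\newcommand{\mE}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Hyperbolic systems with rough coefficients]{Linear Hyperbolic Systems on Networks:\\ Sharp well-posedness criteria for rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which transmission conditions make a symmetrizable hyperbolic system on a finite network well-posed in $L^2$. A boundary space of the right dimension yields a $C_0$-semigroup for all bounded measurable symmetrizers if and only if the energy flux entering the edges is at most a constant multiple of the flux leaving them. Dissipativity is the case in which the constant equals one. The same condition characterizes well-posedness for a generic symmetrizer with any non-Lipschitz modulus of continuity. For symmetrizers of bounded variation or of Zygmund class near the vertices, the exact criterion is instead the Kreiss--Lopatinskii condition. Finally, we show that for an individual rough symmetrizer the Kreiss resolvent estimate does not imply well-posedness.
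\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem for systems
\begin{equation}\label{eq:system}
\dot u_\me=M_\me u_\me'+N_\me u_\me,\qquad \me\in\mE,
\end{equation}
on the edges of a finite network. The equations are coupled by requiring the vector of all boundary values to lie in a subspace $Y$. We assume that there is a positive definite \emph{symmetrizer} $Q_\me$, so that $P_\me:=Q_\me M_\me$ is Hermitian. Then $Q$ defines an energy, and $P$ defines the energy flux $q_j$ that enters an edge through its end $j$.

Following Lax and Phillips \cite{LP}, Kramar Fijav\v z, Mugnolo and Nicaise \cite{KMN} proved that \eqref{eq:system} is governed by a $C_0$-semigroup if $M$ and $Q$ are Lipschitz continuous, $\sum_jq_j\le0$ on $Y$, and a further algebraic condition guarantees maximality. Two kinds of complementary results are available. For port-Hamiltonian systems, maximal dissipative conditions give contraction semigroups even when $Q$ is only measurable \cite{JZ,JMZ}; see \cite{TW,KW} for the stability theory in this generality. For non-dissipative conditions, well-posedness has been characterized by a matrix test in \cite{ZGMV,Eng,JMZ,EKF}. This test is the one-dimensional form of the Kreiss--Lopatinskii condition \cite{Kre}, and those papers require a diagonalization of $M$ by matrices that are at least Lipschitz continuous.

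Our main result is that for rough coefficients the right condition is
\[
\sum_j[q_j(\xi)]_+\le C\sum_j[q_j(\xi)]_-\qquad\text{for all }\xi\in Y,
\]
where $[t]_\pm:=\max\{\pm t,0\}$ and $C$ is \emph{any} constant. Together with a dimension count, it implies well-posedness for every measurable $Q$ (Theorem~\ref{thm:suff}). The generation theorems of \cite{KMN} fall under the case $C=1$. The condition cannot be weakened: for a generic $Q$ with any non-Lipschitz modulus of continuity it is necessary, for all $Y$ at once (Theorem~\ref{thm:generic}).

We also locate the regularity at which the matrix test takes over. It is necessary and sufficient if $Q$ is of bounded variation or of Zygmund class near the vertices, with no assumption on eigenvectors or multiplicities (Theorem~\ref{thm:regular}). It fails if the $O(h)$ in the Zygmund condition is replaced by $O(\omega(h))$ with $\omega(h)/h\to\infty$. The Zygmund class plays a similar role for the Cauchy problem \cite{Tar,CDFM} and for observability \cite{FZ}. Our corrected multiplier is inspired by \cite{Tar,CDFM}, and resonant coefficients have been a source of counterexamples since \cite{CDS}; see also \cite{CZ}.

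In both regimes, well-posedness turns out to be equivalent to the estimate $\|(\lambda-\A)^{-1}\|\le C/\Re\lambda$ on a right half-plane. One may therefore conjecture that this estimate characterizes well-posedness for every single pair $(Q,Y)$. Theorem~\ref{thm:counter} disproves this. We do not obtain an explicit criterion for an individual $Q$ that is neither regular nor generic.

Section~\ref{sec:setting} fixes the setting. Sections~\ref{sec:rough} and~\ref{sec:regular} treat rough and regular coefficients, Section~\ref{sec:counter} contains the counterexample, and Section~\ref{sec:examples} compares the criteria on examples. Auxiliary results are collected in three appendices.

\section{General setting and main examples}\label{sec:setting}

Each edge $\me$ of the finite set $\mE$ is an interval $(0,\ell_\me)$, on which $u_\me$ takes values in $\C^{k_\me}$. We put $k:=\sum_\me k_\me$.

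\begin{assums}\label{assum}
For each $\me\in\mE$:
\begin{enumerate}
\item $Q_\me\in L^\infty$ is Hermitian and uniformly positive definite;
\item $P_\me=Q_\me M_\me$ is Lipschitz continuous, and $P_\me(x)$ is Hermitian and invertible for all $x\in[0,\ell_\me]$;
\item $N_\me\in L^\infty$.
\end{enumerate}
\end{assums}

Whenever $Q$ is varied, $P$ is kept fixed and $M=Q^{-1}P$.

\begin{exa}\label{exa:classes}
The assumptions of \cite{KMN} imply ours. A port-Hamiltonian system $\dot y=P_1(\mathcal Hy)'+P_0\mathcal Hy$ is covered by $u=\mathcal Hy$, $Q=\mathcal H^{-1}$, $P=P_1$. In \cite{EKF} one has $M=S\Lambda S^{-1}$, where $S^{\pm1}$ are Lipschitz and $\Lambda$ is real diagonal, with bounded entries of constant sign that stay away from zero. Here we take $Q=(S^{-1})^*|\Lambda|^{-1}S^{-1}$. (The $L^p$-theory, the non-compact graphs and the more general boundary functionals of \cite{EKF} are outside our scope.)
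\end{exa}

\begin{exa}
The matrix
\[
M(x)=2I+x^2\begin{pmatrix}\cos(1/x)&\sin(1/x)\\ \sin(1/x)&-\cos(1/x)\end{pmatrix},\qquad x\in[0,1],
\]
a variant of an example of Rellich, is Lipschitz and Hermitian, but its eigenlines have no limit at $0$. Thus, contrary to one implication of \cite[Lemma~A.1]{KMN}, the results based on diagonalization do not cover even the Lipschitz setting.
\end{exa}

We work in $\mathbf L^2:=\bigoplus_\me L^2(0,\ell_\me)^{k_\me}$ with the inner product $(u,v):=\sum_\me\int Q_\me u_\me\cdot\bar v_\me\,dx$, and define $\mathbf H^1$ accordingly. Since $N$ is a bounded perturbation, it does not affect generation. In all proofs we take $N=\frac12Q^{-1}P'$, so that
\[
\A u:=Q^{-1}\big(Pu'+\tfrac12P'u\big).
\]

Let $J$ be the set of the $2|\mE|$ ends of edges. For an end $j$ of $\me$ we put $\ell_j:=\ell_\me$, $k_j:=k_\me$, and use the distance from $j$ as coordinate. That is, $(P_j,Q_j,u_j)(x)$ stands for $(P_\me,Q_\me,u_\me)(x)$ if $j$ is the initial end, and for $(-P_\me,Q_\me,u_\me)(\ell_\me-x)$ if $j$ is the terminal end. The expression for $\A$ is the same in either coordinate. We set
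\[
\gamma u:=(u_j(0))_{j\in J}\in\C^{2k},\qquad q_j(\xi):=-P_j(0)\xi_j\cdot\bar\xi_j,\qquad q:=\sum_{j\in J}q_j .
\]
Then $2\Re(\A u,u)=q(\gamma u)$. The signature of $P_\me$ is constant along $\me$, so $q$ has signature $(k,k)$.

For a subspace $Y\subset\C^{2k}$ let $\A_Y$ be the realization of $\A$ on $\{u\in\mathbf H^1:\gamma u\in Y\}$. This includes both local vertex conditions $Y=\bigoplus_{\mathsf v}Y_{\mathsf v}$ and non-local ones. The operator $\A_Y$ is closed and densely defined. Since $\lambda-\A:\mathbf H^1\to\mathbf L^2$ is onto with $k$-dimensional kernel, $\lambda-\A_Y$ is Fredholm of index $\dim Y-k$. Hence $\dim Y=k$ is necessary for generation.

We write $Y^\circ$ for the $q$-orthogonal complement of $Y$. We let $Y_0$ be the direct sum of the negative spectral subspaces of the matrices $-P_j(0)$. Then $\dim Y_0=k$ and $q$ is negative definite on $Y_0$, so $\A_{Y_0}$ is $m$-dissipative.

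\subsection{Unfolding the network}
We need to separate the two ends of each edge. Consider the star that has one interval $(0,\ell_j)$, with coefficients $P_j,Q_j$, for every $j\in J$. Let $W_j$ be the negative spectral subspace of $P_j(\ell_j)$, and let $\St_Y$ be the realization of $\A$ on the star with the conditions
\[
u(0):=(u_j(0))_j\in Y,\qquad u_j(\ell_j)\in W_j\quad(j\in J).
\]
As $\sum_j\dim W_j=k$, the index of $\lambda-\St_Y$ is again $\dim Y-k$.

\begin{lemma}\label{lem:unfold}
$\A_Y$ generates a $C_0$-semigroup if and only if $\St_Y$ does.
\end{lemma}

\begin{proof}
On each edge let $\vartheta(x)=\pi x/(2\ell_\me)$ and map
\[
(u,w)\mapsto(u\cos\vartheta+w\sin\vartheta,\ u\sin\vartheta-w\cos\vartheta).
\]
Assign the first component to the initial end and the second, reflected, to the terminal end. This defines a unitary map from $\mathbf L^2\oplus\mathbf L^2$ onto the space of the star. The image equals $(u,-w)$ at $0$ and $(w,u)$ at $\ell_\me$, so $D(\A_Y)\oplus D(\A_{Y_0})$ is mapped onto $D(\St_Y)$. The map commutes with $\A$ up to bounded terms containing $\vartheta'M$. Hence $\St_Y$ is unitarily equivalent to a bounded perturbation of $\A_Y\oplus\A_{Y_0}$, and $\A_{Y_0}$ is a generator.
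\end{proof}

Throughout, $\lambda=\sigma+i\tau$ and $R(\lambda,A):=(\lambda-A)^{-1}$. Let $\sigma>0$. If $u_j\in H^1$, $u_j(\ell_j)\in W_j$ and $f_j=(\lambda-\A)u_j$, integration by parts gives
\begin{equation}\label{eq:energy}
2\sigma\|u_j\|^2\le2\Re(u_j,f_j)+q_j(u(0)).
\end{equation}
If $f_j=0$ we speak of a \emph{Weyl solution} and write $w_j$ for $u_j$. In this case $E:=-P_jw_j\cdot\bar w_j$ satisfies $E(\ell_j)\ge0$ and $E'=-2\sigma Q_jw_j\cdot\bar w_j\le-c\sigma|E|$. Therefore
\begin{equation}\label{eq:weyl}
P_jw_j\cdot\bar w_j\le0,\qquad (1-e^{-c\sigma})\,q_j(w(0))\le2\sigma\|w_j\|^2\le q_j(w(0)).
\end{equation}
Here and below, $c$ and $C$ denote positive constants that may change from line to line.

We call $(-P,Q,Y^\circ)$ the \emph{dual data} of $(P,Q,Y)$.

\begin{lemma}\label{lem:criterion}
Suppose that for some $\sigma_0\ge0$ the resolvent of $\St_Y$ exists for $\sigma>\sigma_0$ and
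\begin{equation}\label{eq:square}
\sigma\int_\R\|R(\sigma+i\tau,\St_Y)f\|^2\,d\tau\le C\|f\|^2\qquad\text{for all $f$ and all }\sigma>\sigma_0 .
\end{equation}
If the same holds for the dual data, then $\A_Y$ generates a $C_0$-semigroup.
\end{lemma}

\begin{proof}
Let $\St^\circ$ be the star operator of the dual data. Integration by parts gives $(\St_Yu,v)=(u,\St^\circ v)$ on the respective domains, so $R(\lambda,\St_Y)^*=R(\bar\lambda,\St^\circ)$. Apply Theorem~\ref{thm:GSF} and Lemma~\ref{lem:unfold}.
\end{proof}

\section{Parametrization of the realizations: the rough case}\label{sec:rough}

\begin{defi}
A subspace $Y\subset\C^{2k}$ satisfies the \emph{flux condition} if $\dim Y=k$ and there is $C_Y\ge1$ such that
\begin{equation}\label{eq:flux}
\sum_{j\in J}[q_j(\xi)]_+\le C_Y\sum_{j\in J}[q_j(\xi)]_-\qquad\text{for all }\xi\in Y.
\end{equation}
\end{defi}

This condition involves only $Y$ and the boundary values of $P$.

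\subsection{Sufficiency of the flux condition}
Inequality \eqref{eq:flux} is not quadratic, so it does not lead directly to a decreasing energy. However, if the right-hand side of the resolvent equation is supported in one interval of the star, then the signs of all the $q_j$ are known.

\begin{theo}\label{thm:suff}
If $Y$ satisfies the flux condition, then $\A_Y$ generates a $C_0$-semigroup for all $Q$ and $N$ as in Assumptions~\ref{assum}.
\end{theo}

\begin{proof}
Let $\sigma>0$, $u\in D(\St_Y)$, $f=(\lambda-\St_Y)u$, and abbreviate $q_j=q_j(u(0))$. By \eqref{eq:energy} we have $[q_j]_-\le2|(u_j,f_j)|$. Summing \eqref{eq:energy} over $j$ and using \eqref{eq:flux}, we get
\[
2\sigma\|u\|^2\le2\sum_j|(u_j,f_j)|+(C_Y-1)\sum_j[q_j]_-\le2C_Y\|u\|\,\|f\|.
\]
The index is zero, so $R(\lambda):=R(\lambda,\St_Y)$ exists and $\|R(\lambda)\|\le C_Y/\sigma$.

Now let $f$ be supported in the interval $j$. For $l\ne j$, \eqref{eq:energy} gives $q_l\ge2\sigma\|u_l\|^2\ge0$. Then \eqref{eq:flux} forces $q_j\le0$ and $\sum_{l\ne j}q_l\le-C_Yq_j$. Consequently
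\[
2\sigma\|u\|^2\le2\sigma\|u_j\|^2-C_Yq_j\le C_Y\big(2\sigma\|u_j\|^2-q_j\big)\le2C_Y\Re(u,f).
\]
Thus the holomorphic function $F(\lambda):=(R(\lambda)f,f)$ satisfies
\[
\sigma\|R(\lambda)f\|^2\le C_Y\Re F(\lambda),\qquad \sigma|F(\lambda)|\le C_Y\|f\|^2 .
\]
Lemma~\ref{lem:herglotz} yields $\sigma\int_\R\|R(\lambda)f\|^2d\tau\le\pi C_Y^2\|f\|^2$.

A general $f$ is an orthogonal sum of $|J|$ such functions, so \eqref{eq:square} holds with $C=\pi|J|C_Y^2$. The dual data satisfy the flux condition by Lemma~\ref{lem:dual}, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Necessity of the flux condition}
A \emph{non-Lipschitz modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(h)/h\to\infty$ as $h\to0$. The space $C^\omega$ has the norm $\sup\|V(x)\|+\sup_{x\ne y}\|V(x)-V(y)\|/\omega(|x-y|)$. Treating small and large $|x-y|$ separately, one sees that
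\begin{equation}\label{eq:interp}
\|V_n\|_\infty\to0\ \text{ and }\ \sup_n\|V_n'\|_\infty<\infty\quad\Longrightarrow\quad\|V_n\|_{C^\omega}\to0 .
\end{equation}

Fix a Lipschitz continuous, positive definite $Q^0=(Q^0_\me)_\me$. Take the closure in $C^\omega$ of the Hermitian Lipschitz functions that agree with $Q^0$ at all ends, and let $\mathcal Q^\omega$ be the set of its positive definite elements. This is an open subset of a complete metric space, hence a Baire space.

\begin{theo}\label{thm:generic}
Let $\omega$ be a non-Lipschitz modulus. There is a residual set $\mathcal R\subset\mathcal Q^\omega$ such that for all $Q\in\mathcal R$, all $N$ and all $Y$, the operator $\A_Y$ generates a $C_0$-semigroup if and only if $Y$ satisfies the flux condition. If $P$ and $Q^0$ are real, the same holds within the real elements of $\mathcal Q^\omega$.
\end{theo}

\begin{proof}
For $n\in\mathbb N$ let
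\[
\Omega_n:=\Big\{\xi\in\C^{2k}:\sum_j[q_j(\xi)]_+>4n^2\sum_j[q_j(\xi)]_-\Big\}.
\]
For a closed ball $B\subset\C^{2k}$ let $\mathcal O(n,B)$ be the set of all $Q\in\mathcal Q^\omega$ with the following property: for every $\eta\in B$ there are $u\in\mathbf H^1$ and $\lambda$ such that
\begin{equation}\label{eq:quasi}
\gamma u=\eta,\qquad\Re\lambda>n,\qquad n\|(\lambda-\A)u\|<\Re\lambda\,\|u\| .
\end{equation}
The solvability of \eqref{eq:quasi} is an open condition on $(Q,\eta)$, and $B$ is compact. Hence $\mathcal O(n,B)$ is open. We claim that every $\xi\in\Omega_n$ is the center of a ball $B$ for which $\mathcal O(n,B)$ is dense.

Granting this, cover each $\Omega_n$ by countably many such balls and let $\mathcal R$ be the intersection of the corresponding sets. If $Q\in\mathcal R$ and $\A_Y$ is a generator, the Hille--Yosida estimate excludes \eqref{eq:quasi} for $\eta\in Y$ and some large $n$. Then $Y\cap\Omega_n=\emptyset$, which is \eqref{eq:flux}. The converse is Theorem~\ref{thm:suff}. It remains to prove the claim.

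\emph{Step 1: a model on half-lines.} For real functions $\phi_j$ on $(0,\infty)$ define
\begin{align*}
(Lv)_j&:=v_j+Q_j^0(0)^{-1}\big(i\phi_jG_jv_j-P_j(0)v_j'\big),\\
G_j&:=i\big(P_j(0)\xi_j\xi_j^*Q_j^0(0)-Q_j^0(0)\xi_j\xi_j^*P_j(0)\big).
\end{align*}
We use the $L^2$-norms with the weights $Q_j^0(0)$. Put $\alpha_j:=Q_j^0(0)\xi_j\cdot\bar\xi_j$, so that $iG_j\xi_j=-\alpha_jP_j(0)\xi_j-q_j(\xi)Q_j^0(0)\xi_j$. If $\xi_j\ne0$, $\phi_j>0$ is constant and $v_j=e^{-\alpha_j\phi_jx}\xi_j$, then
\[
(Lv)_j=\big(1-\phi_jq_j(\xi)\big)v_j,\qquad\|v_j\|^2=1/(2\phi_j).
\]
If $\xi_j=0$ we take $v_j=0$. Choose $\phi_j=1/|q_j(\xi)|$ if $q_j(\xi)\neq0$, and $\phi_j=1/\eps$ otherwise. Then
\[
\|v\|^2\ge\tfrac12\sum_j[q_j(\xi)]_+,\qquad\|Lv\|^2\le2\sum_j[q_j(\xi)]_-+\tfrac12|J|\eps,
\]
so $n\|Lv\|<\|v\|$ for small $\eps$.

By cutting off, we keep this strict inequality with $\phi_j\in C_c^\infty(0,\infty)$ and $v_j\in C_c^\infty[0,\infty)$, where still $v(0)=\xi$. Fix $\chi\in C_c^\infty[0,\infty)$ with $\chi(0)=1$. The inequality persists, uniformly, for $v^\eta:=v+\chi\,(\eta-\xi)$ with $\eta$ in a small closed ball $B$ around $\xi$.

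\emph{Step 2: realizing the model.} The Lipschitz elements of $\mathcal Q^\omega$ are dense; let $Q$ be one of them. We work near an end $j$ and drop the index. For $\tau\ge1$ let $U$ be the matrix solution of
\[
PU'+\tfrac12P'U=i\tau QU,\qquad U(0)=I .
\]
Then $U^*PU=P(0)$. The terms containing $\tau$ also cancel in $(U^*QU)'$, so $\|(U^*QU)'\|\le C\|U\|^2$. By Gronwall's lemma, uniformly in $\tau$, the matrix $U$ is bounded, $U^*QU=Q(0)+O(x)$, and $U'=O(\tau)$.

Put $\zeta:=U\xi$ and $G(\zeta):=i(P\zeta\zeta^*Q-Q\zeta\zeta^*P)$, which is Hermitian. For $\eta\in B$ define
\[
\tilde Q:=Q+\frac\sigma\tau\,\phi(\sigma x)\,G(\zeta),\qquad u:=U(x)\,v^\eta(\sigma x).
\]
For large $\sigma$ the pieces belonging to different ends have disjoint supports, so they define $\tilde Q$ and $u$ on the network, with $\gamma u=\eta$. Let $\tilde\A$ be the operator that belongs to $\tilde Q$. With $\phi$, $v^\eta$ and $(v^\eta)'$ evaluated at $\sigma x$, we find
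\begin{align*}
U^*\tilde Q(\lambda-\tilde\A)u&=\sigma\Big[U^*QUv^\eta+\Big(i+\frac\sigma\tau\Big)\phi\,U^*G(\zeta)Uv^\eta-P(0)(v^\eta)'\Big]\\
&=\sigma\big[Q(0)(Lv^\eta)(\sigma x)+O(\eps')\big],
\end{align*}
where $\eps':=1/\sigma+\sigma/\tau$. The support has length $O(1/\sigma)$, and on it $U^*\tilde QU=Q(0)+O(\eps')$. Hence, uniformly in $\eta\in B$,
\[
\sigma\|u\|^2=\|v^\eta\|^2+O(\eps'),\qquad\sigma^{-1}\|(\lambda-\tilde\A)u\|^2=\|Lv^\eta\|^2+O(\eps').
\]
Fix a large $\sigma>n$. Then $\tilde Q\in\mathcal O(n,B)$ for all large $\tau$, and $\tilde Q\to Q$ in $C^\omega$ as $\tau\to\infty$ by \eqref{eq:interp}. This proves the claim.

\emph{Step 3: real coefficients.} Now let $P$ and $Q$ be real. In $\tilde Q$ replace $G(\zeta)$ by the real matrix $G(\zeta)-G(\bar\zeta)$. For fixed $\sigma$, this adds $-i\sigma\phi\,G(\bar\zeta)Uv^\eta+O(1/\tau)$ to $\tilde Q(\lambda-\tilde\A)u$. Since $\bar\zeta$ solves the equation for $U$ with $-\tau$ in place of $\tau$, we have $(\bar\zeta^*PU)'=2i\tau\bar\zeta^*QU$ and
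\[
\big(i\tau Q-P\partial_x-\tfrac12P'\big)\big(\bar\zeta\bar\zeta^*PU\big)=-2\tau\,G(\bar\zeta)U .
\]
So the new term is cancelled, up to $O(1/\tau)$, by adding $\frac{\sigma}{2i\tau}\phi\,\bar\zeta\bar\zeta^*PUv^\eta$ to $u$. This correction is $O(1/\tau)$ and does not change $\gamma u$.
\end{proof}

Theorems~\ref{thm:suff} and~\ref{thm:generic}, applied to $P$ and to $-P$, give the following.

\begin{cor}
Let $\omega$ be a non-Lipschitz modulus. The following are equivalent:
\begin{enumerate}
\item $\A_Y$ generates a $C_0$-semigroup for every $Q$ as in Assumptions~\ref{assum};
\item $\A_Y$ generates a $C_0$-semigroup for every $Q$ in some non-meagre subset of $\mathcal Q^\omega$;
\item $Y$ satisfies the flux condition.
\end{enumerate}
Moreover, $\A_Y$ generates a $C_0$-group for every $Q$ if and only if $\dim Y=k$ and each of $\sum_j[q_j]_+$, $\sum_j[q_j]_-$ is bounded on $Y$ by a multiple of the other.
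\end{cor}

\section{Parametrization of the realizations: the regular case}\label{sec:regular}

Let $\Pi_j(x)$ be the spectral projector of $P_j(x)^{-1}Q_j(x)$ for the positive eigenvalues. Its range and kernel are orthogonal with respect to both $P_j(x)$ and $Q_j(x)$. Uniformly in $x$, the matrix $P_j(x)$ is positive definite on the range and negative definite on the kernel. We write $\Delta_h^2Q(x):=Q(x+2h)-2Q(x+h)+Q(x)$.

\begin{defi}\label{def:regular}
The end $j$ is \emph{regular} if one of the following holds:
\begin{enumerate}
\item[(a)] $\Pi_j$ is of bounded variation near $0$;
\item[(b)] $Q_j$ has an essential limit at $0$, and
\[
\lim_{\delta\to0}\ \limsup_{h\to0}\ \frac1h\int_0^\delta\|\Delta_h^2Q_j(x)\|\,dx=0 .
\]
\end{enumerate}
In either case $\Pi_j(0+)$ exists, and $Z_j:=\ker\Pi_j(0+)$ is the space of \emph{incoming modes}.
\end{defi}

Condition (a) holds if $Q_j$ is of bounded variation near $0$, and also for the diagonalizable systems of Example~\ref{exa:classes}. Condition (b) holds if $Q_j$ is of Zygmund class near $0$, that is, continuous with $\|\Delta_h^2Q_j\|\le Ch$.

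Let $Z_j(\lambda)$ be the space of the values $w_j(0)$ of all Weyl solutions. It has the dimension of $W_j$, which is also that of $Z_j$.

\begin{lemma}\label{lem:limit}
If $j$ is regular, then $Z_j(\lambda)\to Z_j$ as $\sigma\to\infty$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
We drop the index and put $K:=P^{-1}Q$ and $h:=1/|\lambda|$. A Weyl solution satisfies $w'=\lambda Kw+O(|w|)$. Let $\eps>0$ be small. All constants below are independent of $\eps$ and $\lambda$.

We first find $\delta\in(0,\eps]$ and, for all large $|\lambda|$, a Hermitian Lipschitz function $H$ on $[0,\delta]$ such that $\|H-P\Pi\|_\infty\le C\eps$ and
\begin{equation}\label{eq:mult}
(Hw\cdot\bar w)'=2\sigma\,Q\Pi w\cdot\bar w+O(\eps\sigma+\psi)|w|^2,\qquad\|\psi\|_{L^1(0,\delta)}\le C\eps .
\end{equation}
The left-hand side equals $(H'+\lambda HK+\bar\lambda K^*H+O(1))w\cdot\bar w$. Bounded terms can be absorbed into $\psi$ because $\delta\le\eps$.

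\emph{Case (a).} Choose $\delta$ so that the variation of $P\Pi$ on $(0,2\delta)$ is at most $\eps$, and let $H(x):=h^{-1}\int_0^h(P\Pi)(x+t)\,dt$. Then $\|H'\|_{L^1}+|\lambda|\,\|H-P\Pi\|_{L^1}\le C\eps$. Since $P\Pi K=Q\Pi$ is Hermitian, \eqref{eq:mult} follows.

\emph{Case (b).} Choose $\delta$ so that $\|Q-Q(0+)\|\le\eps$ on $(0,3\delta)$ and $\int_0^\delta\|\Delta_t^2Q\|\,dx\le\eps t$ for all small $t$. The Steklov mean
\[
Q_h(x):=\frac1{h^2}\int_0^h\!\!\int_0^h\Big(2Q\big(x+\tfrac{s+t}2\big)-Q(x+s+t)\Big)\,ds\,dt
\]
satisfies $Q_h''=h^{-2}(8\Delta_{h/2}^2Q-\Delta_h^2Q)$, and $Q-Q_h$ is the mean of $\Delta^2_{(s+t)/2}Q$. Hence, on $(0,\delta)$ and for small $h$,
\begin{equation}\label{eq:steklov}
\begin{gathered}
\|Q_h-Q(0+)\|_\infty+h\|Q_h'\|_\infty\le C\eps,\\
h^{-1}\|Q-Q_h\|_{L^1}+h\|Q_h''\|_{L^1}+h\|Q_h'\|_{L^2}^2\le C\eps .
\end{gathered}
\end{equation}
The bound on the last term follows from the others by integration by parts.

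Let $K_h$ and $\Pi_h$ be formed with $Q_h$ in place of $Q$. The projector is a smooth function of the pair of matrices $(P,Q)$. Let $\dot\Pi$ be its derivative with respect to $Q$ at $(P,Q_h)$ in the direction $Q_h'$. Then $P\dot\Pi$ is Hermitian, and $\dot\Pi$ is off-diagonal with respect to $\operatorname{ran}\Pi_h\oplus\ker\Pi_h$.

The two diagonal blocks of $K_h$ have uniformly separated spectra. So there is a unique off-diagonal $X$ with
\[
XK_h-K_hX=\dot\Pi,
\]
and $X$ is linear in $Q_h'$, with coefficients that are smooth in $(P,Q_h)$. The matrix $-P^{-1}X^*P$ is another off-diagonal solution, so $iPX$ is Hermitian. Put
\[
H:=P\Pi_h+i\tau h^2PX .
\]
By \eqref{eq:steklov}, $H=P\Pi+O(\eps)$. Using $K_h^*P=PK_h$ we obtain
\begin{align*}
H'&=P\dot\Pi+O\big(1+h\|Q_h''\|+h\|Q_h'\|^2\big),\\
i\tau(HK_h-K_h^*H)&=-\tau^2h^2P\dot\Pi,\\
\sigma(HK_h+K_h^*H)&=2\sigma Q\Pi+O(\eps\sigma).
\end{align*}
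Now $(1-\tau^2h^2)P\dot\Pi=\sigma^2h^2P\dot\Pi=O(\eps\sigma)$, and replacing $K$ by $K_h$ costs $O(h^{-1}\|Q-Q_h\|)$. Thus \eqref{eq:steklov} gives \eqref{eq:mult}.

\emph{Conclusion.} By \eqref{eq:weyl} we have $Pw\cdot\bar w\le0$, hence $|w|\le C|(I-\Pi)w|$. For small $\eps$, the function $\beta:=(H-P)w\cdot\bar w$ is therefore comparable to $|w|^2$, and
\[
\beta'=-2\sigma\,Q(I-\Pi)w\cdot\bar w+O(\eps\sigma+\psi)|w|^2\le(-c\sigma+C\psi)\beta .
\]
So $|w(x)|^2\le Ce^{-c\sigma x}|w(0)|^2$ on $[0,\delta]$. We integrate \eqref{eq:mult} over $(0,\delta)$ and use $Q\Pi\ge0$ to get
\[
H(0)w(0)\cdot\overline{w(0)}\le C(e^{-c\sigma\delta}+\eps)|w(0)|^2 .
\]
The left-hand side is at least $c|\Pi(0+)w(0)|^2-C\eps|w(0)|^2$. Let first $\sigma\to\infty$ and then $\eps\to0$. Since the dimensions agree, the lemma follows.
\end{proof}

The remaining step is a feedback argument, as in \cite{ZGMV}.

\begin{theo}\label{thm:regular}
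Let all ends be regular and $Z:=\bigoplus_jZ_j$. Then $\A_Y$ generates a $C_0$-semigroup if and only if
\begin{equation}\label{eq:KL}
Y\oplus Z=\C^{2k}.
\end{equation}
It generates a $C_0$-group if and only if, in addition, $Y\oplus Z^\circ=\C^{2k}$.
\end{theo}

\begin{proof}
Put $Z(\lambda):=\bigoplus_jZ_j(\lambda)$ and assume \eqref{eq:KL}. By Lemma~\ref{lem:limit}, $Y\oplus Z(\lambda)=\C^{2k}$ for $\sigma>\sigma_0$, with uniformly bounded projections.

Given $f$, let $u^0:=R(\lambda,\St_{Y_0})f$. As $q$ is negative definite on $Y_0$, \eqref{eq:energy} gives $2\sigma\|u^0\|^2+c|u^0(0)|^2\le2\Re(u^0,f)$. By Lemma~\ref{lem:herglotz},
\[
\int_\R\big(2\sigma\|u^0\|^2+c|u^0(0)|^2\big)\,d\tau\le2\pi\|f\|^2 .
\]
Let $w$ be the Weyl solution with $u^0(0)+w(0)\in Y$. Then $(\lambda-\St_Y)(u^0+w)=f$. So $\lambda-\St_Y$ is onto and, having index zero, invertible. By \eqref{eq:weyl}, $\sigma\|w\|^2\le C|w(0)|^2\le C|u^0(0)|^2$, which proves \eqref{eq:square}.

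The dual data are regular, their incoming space is $Z^\circ$, and $Y^\circ\oplus Z^\circ=\C^{2k}$. Hence Lemma~\ref{lem:criterion} applies.

Conversely, let $\A_Y$, and hence $\St_Y$, be a generator. Then $\dim Y=k=\dim Z$. Suppose that $0\ne\xi\in Y\cap Z$. For real $\lambda=\sigma\to\infty$, Lemma~\ref{lem:limit} provides Weyl solutions $w$ with $w(0)\to\xi$. By \eqref{eq:weyl}, $2\sigma\|w\|^2\to q(\xi)>0$. Take $\chi\in C_c^\infty[0,\infty)$ with $\chi(0)=1$. Then $u:=w+\chi(\sigma x)(\xi-w(0))$ lies in $D(\St_Y)$, and
\[
\|u\|\ge c\,\sigma^{-1/2},\qquad\|(\sigma-\St_Y)u\|=o(\sigma^{1/2}).
\]
This contradicts the Hille--Yosida estimate. The assertion on groups follows by applying the result to $-P$ as well.
\end{proof}

\section{Resolvent estimates and ill-posedness}\label{sec:counter}

In Theorems~\ref{thm:generic} and~\ref{thm:regular}, necessity was deduced from the bound $\|R(\lambda)\|\le C/\Re\lambda$ alone. We now show that this bound is not sufficient in general. The idea of defeating a resolvent test with the two-weight Hilbert transform is due to Nikolski and Treil \cite{NT}, who treated abstract rank one perturbations. Our pair of weights is a variant of one by Lacey, Sawyer and Uriarte-Tuero \cite{LSU}; see also \cite[\S9]{Lac}.

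Take two edges $(0,1)$, indexed by $j=1,2$, with $u_j=(a_j,b_j)^\top$, $N_j=0$ and
\[
P_j=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q_j=\begin{pmatrix}1&\theta_j\\ \bar\theta_j&1\end{pmatrix},\qquad|\theta_j|\le\tfrac12 .
\]
Put $p_j:=b_j(0)+a_j(0)$ and $v_j:=b_j(0)-a_j(0)$, so that the flux at $0$ is $\Re(p_j\bar v_j)$. Let $Y$ be given by
\begin{equation}\label{eq:cascade}
v_2=0,\qquad v_1=p_2,\qquad a_1(1)=a_2(1)=0 .
\end{equation}
The estimates \eqref{eq:energy} and \eqref{eq:weyl} apply on both edges.

For a Weyl solution, the quotient $s=a/b$ satisfies
\begin{equation}\label{eq:ric1}
s'=\lambda(2s+\theta+\bar\theta s^2)
\end{equation}
with $s(1)=0$. We write $s_\theta(\lambda):=s(0)$. Let $w_j(\lambda)$ be the Weyl solution with $v_j=1$. Its value of $p_j$ is
\[
m_j(\lambda):=\frac{1+s_{\theta_j}(\lambda)}{1-s_{\theta_j}(\lambda)},
\]
and $\Re m_j>0$. For a pair $m=(m_1,m_2)$ and $0<\sigma<\Re\mu$ we define
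\[
T(m;\sigma,\mu):=\frac{\Re\mu}{\Re m_2(\mu)}\int_{|\tau-\Im\mu|\le\Re\mu}\Re m_1(\lambda)\,\Big|\frac{m_2(\lambda)-m_2(\mu)}{\lambda-\mu}\Big|^2d\tau .
\]
This quantity is invariant under dilations and vertical translations of the half-plane.

\begin{lemma}\label{lem:cascade}
If $\Re m_1\Re m_2$ is bounded, then $\|R(\lambda,\A_Y)\|\le C/\sigma$ for all $\sigma>0$. If $\A_Y$ is a generator, then $T(m;\sigma,\mu)$ is bounded, uniformly in $\mu$ and in all large $\sigma$.
\end{lemma}

\begin{proof}
Let $R_j$ be the resolvent of the $m$-dissipative realization on the edge $j$ with $v_j=0$ and $a_j(1)=0$. The unique solution of $(\lambda-\A_Y)u=f$ is
\[
u_2=R_2f_2,\qquad u_1=R_1f_1+p_2w_1(\lambda).
\]
For $t\in\C$, \eqref{eq:energy} applied to $u_2+tw_2(\lambda)$ gives $\Re((p_2+tm_2)\bar t)\ge-\|f_2\|^2/(2\sigma)$. Minimizing over $t$ we get $|p_2|^2\le2\Re m_2\|f_2\|^2/\sigma$. By \eqref{eq:weyl}, $\|p_2w_1\|^2\le\Re m_1\Re m_2\|f_2\|^2/\sigma^2$. This proves the first claim.

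For $f=(0,w_2(\mu))$ we have $u_2=(w_2(\mu)-w_2(\lambda))/(\lambda-\mu)$, and therefore
\[
u_1=\frac{m_2(\mu)-m_2(\lambda)}{\lambda-\mu}\,w_1(\lambda).
\]
The second claim now follows from Theorem~\ref{thm:GSF} and both bounds in \eqref{eq:weyl}.
\end{proof}

Let $\mathfrak S$ be the class of continuous functions from $\{\Re z\ge0\}$ to the open unit disc that are holomorphic in the interior and vanish at infinity.

\begin{lemma}\label{lem:cantor}
There are $C_0>1$ and pairs $g^\eta=(g_1^\eta,g_2^\eta)$, $0<\eta<1$, with $(g_j^\eta-1)/(g_j^\eta+1)\in\mathfrak S$, such that
\[
\sup\Re g_1^\eta\,\Re g_2^\eta<C_0\qquad\text{and}\qquad\lim_{\eta\to0}T(g^\eta;\eta,1)=\infty .
\]
\end{lemma}

\begin{proof}
Let $\mathcal C\subset[0,1]$ be the middle-thirds Cantor set, $\nu$ the Cantor measure, and $d=\log2/\log3$. Put $\varrho(t):=\min\{1,\dist(t,\mathcal C)\}^{1-d}$ and
\[
g_1(z):=1+\frac1\pi\int_\R\frac{\varrho(t)-1}{z-it}\,dt,\qquad g_2(z):=1+\int\frac{d\nu(t)}{z-it},\qquad g_j^\eta:=g_j(\cdot+\eta).
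\]
Both $g_j$ have positive real part for $\Re z>0$ and tend to $1$ at infinity. This gives the assertion on $\mathfrak S$.

Let $z=x+iy$ and $r=x+\dist(y,\mathcal C)$. The function $\Re g_1$ is the Poisson integral of the $(1-d)$-H\"older function $\varrho\le1$, so $\Re g_1(z)\le C\min\{1,r\}^{1-d}$. We have $\nu(I)\le C|I|^d$ for all intervals $I$, and $|z-it|\ge r/2$ for $t\in\mathcal C$. A dyadic decomposition gives $|g_2(z)|\le1+Cr^{d-1}$. Hence $\Re g_1\Re g_2$ is bounded.

By Fatou's lemma it remains to prove that
\[
\int_{[0,1]\setminus\mathcal C}\varrho(y)\,|g_2(iy)-g_2(1)|^2\,dy=\infty .
\]
On each of the $2^{n-1}$ gaps of length $3^{-n}$ we have
\[
\frac d{dy}\Im g_2(iy)=\int\frac{d\nu(t)}{(y-t)^2}\ge\frac14\Big(\frac92\Big)^n,
\]
and $\varrho\ge(2/3)^{n+1}$ on the middle third of the gap. So the gap contributes at least $c\,(2/3)^n(9/2)^{2n}3^{-3n}=c\,2^{-n}$, and the sum over all gaps diverges.
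\end{proof}

\begin{theo}\label{thm:counter}
Let $\omega$ be a non-Lipschitz modulus. There are complex-valued $\theta_1,\theta_2\in C^\omega[0,1]\cap C^\infty(0,1]$, vanishing at $0$, such that the operator $\A_Y$ given by \eqref{eq:cascade} satisfies
\[
\|R(\lambda,\A_Y)\|\le C/\Re\lambda\qquad\text{for all }\Re\lambda>0,
\]
but does not generate a $C_0$-semigroup.
\end{theo}

\begin{proof}
Starting from $\theta_j=0$, we construct in stages pairs $\theta_1,\theta_2\in C_c^\infty(0,1)$ and numbers $\sigma_n\ge n$ and $\mu_n$ such that, after stage $n$,
\begin{equation}\label{eq:induction}
\sup\Re m_1\Re m_2<C_0,\qquad T(m;\sigma_l,\mu_l)>l\quad(l\le n).
\end{equation}

Let stage $n-1$ be complete, with both $\theta_j$ supported in $(x_0,1)$ for some $x_0\in(0,1/n)$. Choose $\eta$ with $T(g^\eta;\eta,1)>n$. We use the functions $r_\kappa$ defined in Appendix~\ref{app:riccati}. By Lemma~\ref{lem:inverse} there are $\kappa_j\in C_c^\infty(0,\infty)$ such that $\tilde g_j:=(1+r_{\kappa_j})/(1-r_{\kappa_j})$ still satisfy $\sup\Re\tilde g_1\Re\tilde g_2<C_0$ and $T(\tilde g;\eta,1)>n$.

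Replacing $\kappa_j$ by $\delta^{-1}\kappa_j(\cdot/\delta)$ replaces $r_{\kappa_j}(z)$ by $r_{\kappa_j}(\delta z)$. We do this with $\delta$ so small that the new supports lie in $(0,x_0)$ and $\sigma_n:=\eta/\delta\ge n$. Then we replace $\theta_j$ by
\[
\theta_j^t:=\theta_j+\frac{e^{2itx}}{it}\,\kappa_j,\qquad\text{and put }\mu_n:=\frac1\delta+it .
\]
By Lemma~\ref{lem:super}, as $t\to\infty$,
\begin{align*}
s_{\theta_j^t}(\lambda)&=s_{\theta_j}(\lambda)+o(1)&&\text{uniformly for }|\lambda-it|\ge t/2,\\
s_{\theta_j^t}(\lambda)&=r_{\kappa_j}(\lambda-it)+o(1)&&\text{uniformly for }|\lambda|\ge t/2 .
\end{align*}
The two regions cover the half-plane, and all values stay in a compact subset of the disc. Hence \eqref{eq:induction} holds for large $t$. By \eqref{eq:interp} we may also require $\|\theta_j^t-\theta_j\|_{C^\omega}<2^{-n-1}$.

The coefficients converge in $C^\omega$. Their limits vanish at $0$ and are smooth on $(0,1]$. By continuous dependence in \eqref{eq:ric1}, the functions $m_j$ converge locally uniformly. So the limit satisfies \eqref{eq:induction} for all $n$, with non-strict inequalities, and Lemma~\ref{lem:cascade} concludes the proof.
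\end{proof}

\section{Examples}\label{sec:examples}

In both examples $P_\me=\diag(1,-1)$ and $u_\me=(a_\me,b_\me)^\top$ on $(0,1)$, with $a_\me(1)=0$. The flux at $0$ is $|b_\me(0)|^2-|a_\me(0)|^2$.

\subsection{An amplifying boundary}
On a single edge let $Q(0)=Q(1)=I$ and impose $b(0)=\rho\,a(0)$. Condition \eqref{eq:KL} holds for every $\rho\in\C$, while the flux condition holds exactly for $|\rho|\le1$.

If $Q$ is of Zygmund class, the problem is therefore well-posed for all $\rho$. For a generic $Q\in\mathcal Q^\omega$, and also for a generic real one, it is ill-posed for all $|\rho|>1$. Such $Q$ satisfy $\|\Delta_h^2Q\|\le C\omega(h)$. So in Theorem~\ref{thm:regular} the Zygmund bound cannot be relaxed to any non-Lipschitz modulus.

\subsection{A junction of four edges}
Multiplying $Q$ and $P$ by a positive Lipschitz function changes the $q_j$ by arbitrary positive factors $c_j$. Dissipativity arguments thus reach the spaces $Y$ on which $\sum_jc_jq_j\le0$ for some weights $c_j>0$. The flux condition is strictly more general. The following example is modeled on Doyle's example for the structured singular value \cite{Doy}.

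Let $n_1,\dots,n_4$ be the vertices of a regular tetrahedron inscribed in the unit sphere of $\R^3$. Let $x_j,y_j\in\C^2$ be unit eigenvectors, for the eigenvalues $1$ and $-1$, of the combination of the Pauli matrices with coefficient vector $n_j$. For each unit vector $z\in\C^2$ there is a unit vector $r\in\R^3$ with
\[
|z\cdot\bar x_j|^2=\tfrac12(1+n_j\cdot r),\qquad|z\cdot\bar y_j|^2=\tfrac12(1-n_j\cdot r).
\]
Moreover $\sum_j(n_j\cdot r)^2=\frac43$ and $\sum_jy_jy_j^*=2I$. Fix $1<t<\sqrt{3/2}$, and join four edges at $0$ by
\[
b_j(0)=\tfrac t2\,z\cdot\bar x_j,\qquad\text{where }z:=\sum_la_l(0)\,y_l .
\]
If all four fluxes at the junction are nonnegative, the Cauchy--Schwarz inequality gives
\[
|z|^2\le\sum_j|a_j(0)|\,|z\cdot\bar y_j|\le\frac t2\sum_j|z\cdot\bar x_j|\,|z\cdot\bar y_j|\le t\sqrt{2/3}\,|z|^2 .
\]
Then $z=0$, so all values at the junction vanish. By compactness the flux condition holds, and the problem is well-posed for every measurable $Q$.

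On the other hand, take $a_j(0)=\frac12z\cdot\bar y_j$, with $z$ running through an orthonormal basis of $\C^2$. For every $j$, the two resulting values of $q_j$ add up to $(t^2-1)/4>0$. Hence no choice of positive weights makes the junction dissipative.

\appendix

\section{Two tools for resolvent estimates}

\begin{theo}[Gomilko \cite{Gom}, Shi and Feng \cite{SF}]\label{thm:GSF}
A closed, densely defined operator $A$ on a Hilbert space generates a $C_0$-semigroup if and only if there are $\sigma_0\ge0$ and $C$ such that $R(\lambda,A)$ exists for $\sigma>\sigma_0$ and
\[
\sigma\int_\R\big(\|R(\lambda,A)f\|^2+\|R(\lambda,A)^*f\|^2\big)\,d\tau\le C\|f\|^2\qquad\text{for all $f$ and all }\sigma>\sigma_0 .
\]
\end{theo}

The usual formulation has the factor $\sigma-\sigma_0$. The two are equivalent after enlarging $\sigma_0$. The next lemma is classical.

\begin{lemma}\label{lem:herglotz}
If $F$ is holomorphic with $\Re F\ge0$ on $\{\Re\lambda>0\}$, then for every $\sigma>0$
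\[
\int_\R\Re F(\sigma+i\tau)\,d\tau\le\pi\liminf_{s\to\infty}s\,\Re F(s).
\]
\end{lemma}

\begin{proof}
A nonnegative harmonic function dominates the Poisson integral of its boundary values. Thus
\[
\pi\,\Re F(\sigma+s)\ge\int_\R\frac{s}{s^2+\tau^2}\,\Re F(\sigma+i\tau)\,d\tau .
\]
Multiply by $s$ and let $s\to\infty$.
\end{proof}

\section{On the flux condition for orthogonal complements}

\begin{lemma}\label{lem:dual}
If $Y$ satisfies the flux condition, then $\dim Y^\circ=k$ and
\[
\sum_j[q_j(\eta)]_-\le C_Y\sum_j[q_j(\eta)]_+\qquad\text{for all }\eta\in Y^\circ .
\]
\end{lemma}

\begin{proof}
Split each $\C^{k_j}$ into a positive definite and a negative definite subspace that are $q_j$-orthogonal. Write $\xi=\xi^++\xi^-$ accordingly, and put $|\xi^\pm|^2:=\pm q(\xi^\pm)$. For $\xi\in Y$, \eqref{eq:flux} gives
\[
|\xi^+|^2-|\xi^-|^2\le(C_Y-1)\sum_j[q_j(\xi)]_-\le(C_Y-1)|\xi^-|^2 .
\]
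Since $\dim Y=k$, it follows that $Y=\{\xi^+=B\xi^-\}$ with $\|B\|^2\le C_Y$. Hence $Y^\circ=\{\eta^-=B^*\eta^+\}$, and $|\eta^-|^2\le C_Y|\eta^+|^2$ on $Y^\circ$. This holds for every choice of the splittings.

Given $\eta\in Y^\circ$ and $\eps>0$, we adapt the splittings to $\eta$. If $q_j(\eta)\ne0$, we let $\eta_j$ lie in one of the two subspaces. If $q_j(\eta)=0$ and $\eta_j\ne0$, we choose an isotropic $\zeta\in\C^{k_j}$ with $q_j(\eta_j,\zeta)=1$. The vectors $\frac12\eta_j\pm\eps\zeta$ are $q_j$-orthogonal and $q_j$ takes the values $\pm\eps$ on them, so they can serve as $\eta_j^\pm$. With these choices
\[
\sum_j[q_j(\eta)]_-\le|\eta^-|^2\le C_Y|\eta^+|^2\le C_Y\Big(\sum_j[q_j(\eta)]_++|J|\eps\Big).
\]
Let $\eps\to0$.
\end{proof}

\section{Three lemmas on Riccati equations}\label{app:riccati}

Let $\Re\lambda\ge0$ and $\Re z\ge0$. Along with \eqref{eq:ric1}, where $|\theta|<1$, we consider
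\begin{equation}\label{eq:ric2}
r'=2zr+\kappa-\bar\kappa r^2 .
\end{equation}
This is the equation for $a/b$ in the Dirac system $a'=za+\kappa b$, $b'=\bar\kappa a-zb$. For $\kappa\in C_c^\infty(0,\infty)$, we denote by $r_\kappa(z)$ the value at $0$ of the solution that vanishes for large $x$.

In the linear systems behind both equations, $|b|^2-|a|^2$ is nonincreasing. So solving either equation from right to left defines holomorphic self-maps of the unit disc. Let $d_{\mathbb D}$ be the distance given by the metric $|ds|/(1-|s|^2)$.

\begin{lemma}\label{lem:pick}
Let $s$ and $\tilde s$ be $C^1$-functions from $[x_1,x_2]$ to the open disc. Suppose that $s$ solves \eqref{eq:ric1} or \eqref{eq:ric2}, and that $\tilde s$ solves the same equation up to an additive error $\psi$. Then
\[
d_{\mathbb D}(s(x_1),\tilde s(x_1))\le d_{\mathbb D}(s(x_2),\tilde s(x_2))+\int_{x_1}^{x_2}\frac{|\psi|}{1-|\tilde s|^2}\,dx .
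\]
\end{lemma}

\begin{proof}
Let $\Phi_x$ map the value of a solution at $x$ to its value at $x_1$. By the Schwarz--Pick lemma, $\Phi_x$ does not increase $d_{\mathbb D}$. The curve $x\mapsto\Phi_x(\tilde s(x))$ starts at $\tilde s(x_1)$ and has derivative $\Phi_x'(\tilde s(x))\psi(x)$, so its length is at most the integral. Its endpoint lies within $d_{\mathbb D}(s(x_2),\tilde s(x_2))$ of $s(x_1)$.
\end{proof}

\begin{lemma}\label{lem:super}
Let $\theta\in C_c^\infty(x_0,1)$ with $|\theta|<1$, let $\kappa\in C_c^\infty(0,x_0)$, and put $\theta^t:=\theta+e^{2itx}\kappa/(it)$. Then $s_\theta,r_\kappa\in\mathfrak S$ and
\[
\lim_{t\to\infty}\ \sup_{\Re\lambda\ge0}\big|s_{\theta^t}(\lambda)-s_\theta(\lambda)-r_\kappa(\lambda-it)\big|=0 .
\]
\end{lemma}

\begin{proof}
The function $s_0:=-\theta/(1+\sqrt{1-|\theta|^2})$ annihilates the right-hand side of \eqref{eq:ric1}. The function $s_0+s_0'/(2\lambda\sqrt{1-|\theta|^2})$ solves \eqref{eq:ric1} up to $O(1/|\lambda|)$ and vanishes outside the support of $\theta$. By Lemma~\ref{lem:pick}, the solution with $s(1)=0$ is $O(1/|\lambda|)$ on $[0,x_0]$. In particular $s_\theta\in\mathfrak S$.

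Now consider the equation for $\theta^t$ on $[0,x_0]$. With $z:=\lambda-it$ and $s=e^{2itx}r$ it becomes
\begin{equation}\label{eq:ric3}
r'=2zr+\Big(1+\frac z{it}\Big)(\kappa-\bar\kappa r^2),\qquad r(x_0)=O(1/|\lambda|).
\end{equation}
Lemma~\ref{lem:pick} remains valid for \eqref{eq:ric3}, since rotations are isometries. If $\alpha:=1/z+1/(it)$ is small, then
\[
\tilde r:=-\frac{\alpha\kappa}{1+\sqrt{1+\alpha^2|\kappa|^2}}
\]
annihilates the right-hand side, vanishes at $0$ and $x_0$, and has derivative $O(|\alpha|)$. Hence $s_{\theta^t}(\lambda)=O(1/|\lambda|+1/|z|+1/t)$. The same argument with $\alpha=1/z$ gives $r_\kappa(z)=O(1/|z|)$, so $r_\kappa\in\mathfrak S$.

Fix a large $R$. If $|\lambda|\ge R$ and $|z|\ge R$, all three terms in the assertion are $O(1/R+1/t)$. For $|\lambda|\le R$, continuous dependence gives $s_{\theta^t}(\lambda)-s_\theta(\lambda)\to0$, while $r_\kappa(z)\to0$. For $|z|\le R$, continuous dependence in \eqref{eq:ric3} gives $s_{\theta^t}(\lambda)-r_\kappa(z)\to0$, while $s_\theta(\lambda)\to0$. All these limits are uniform, and we let $R\to\infty$.
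\end{proof}

The last lemma belongs to the inverse spectral theory of Dirac systems with rational data, cf.\ \cite{GKS}. We give a direct proof.

\begin{lemma}\label{lem:inverse}
The functions $r_\kappa$, $\kappa\in C_c^\infty(0,\infty)$, are dense in $\mathfrak S$ for the uniform norm.
\end{lemma}

\begin{proof}
Every element of $\mathfrak S$ is a uniform limit of polynomials in $(z-1)/(z+1)$ that vanish at $z=\infty$. So it suffices to approximate $\mathsf p/\mathsf d\in\mathfrak S$, where $\mathsf d$ is monic of degree $n$ with all zeros in $\{\Re z<0\}$, and $\deg\mathsf p<n$. Write $|\mathsf d|^2-|\mathsf p|^2=|\mathsf h|^2$ on $i\R$, where $\mathsf h$ is a polynomial of the same kind as $\mathsf d$.

Denote the coefficient of $z^{n-1}$ by the subscript $n-1$, and let $\mathsf p,\mathsf d$ evolve by
\[
\partial_x\mathsf p=2z\,\mathsf p+\kappa\,\mathsf d,\qquad\partial_x\mathsf d=\bar\kappa\,\mathsf p,\qquad\kappa:=-2\,\mathsf p_{n-1}.
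\]
The choice of $\kappa$ keeps $\deg\mathsf p<n$, so this is an autonomous differential equation for finitely many coefficients. The quotient $r:=\mathsf p/\mathsf d$ solves \eqref{eq:ric2}. The identity $|\mathsf d|^2-|\mathsf p|^2=|\mathsf h|^2$ on $i\R$ is preserved, so the zeros of $\mathsf d$ stay in $\{\Re z<0\}$. Moreover,
\[
\partial_x\Re\mathsf d_{n-1}=-\tfrac12|\kappa|^2 .
\]
By the maximum principle, $|\mathsf h/\mathsf d|\le1$ on the right half-plane. Lemma~\ref{lem:herglotz} for $F=\log(\mathsf d/\mathsf h)$, with $\sigma\to0$, gives
\[
\int_\R\log\big(1+|\mathsf p/\mathsf h|^2(iy)\big)\,dy\le2\pi\,\Re(\mathsf d_{n-1}-\mathsf h_{n-1}).
\]
The right-hand side is nonincreasing in $x$. By Fatou's lemma, the left-hand side tends to infinity with the norm of $\mathsf p$. Hence $\mathsf p$, and with it $\mathsf d$, stays bounded, and the solution exists for all $x\ge0$. On $i\R$ we have $|r|^2=|\mathsf p|^2/(|\mathsf p|^2+|\mathsf h|^2)$, so the maximum principle gives $\sup_{x,z}|r|<1$.

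By LaSalle's invariance principle, $\kappa\equiv0$ along every orbit in the limit set. On such an orbit $\mathsf p(x,z)=e^{2zx}\mathsf p(0,z)$, which is a polynomial in $z$ only if $\mathsf p=0$. Thus $\mathsf p\to0$, and $\sup_z|r(x,z)|\le\sup_z|\mathsf p/\mathsf h|\to0$ as $x\to\infty$.

Take $x_2$ large, and then $\tilde\kappa\in C_c^\infty(0,x_2)$ close to $\kappa$ in $L^1(0,x_2)$. The function $r$ solves the equation for $\tilde\kappa$ with an error of at most $2|\kappa-\tilde\kappa|$. By Lemma~\ref{lem:pick}, $r_{\tilde\kappa}$ is uniformly close to $r(0,\cdot)$, which is the given function.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CZ} C.~Castro and E.~Zuazua. Concentration and lack of observability of waves in highly heterogeneous media. \emph{Arch. Ration. Mech. Anal.}, 164:39--72, 2002.

\bibitem{CDS} F.~Colombini, E.~De Giorgi, and S.~Spagnolo. Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps. \emph{Ann. Scuola Norm. Sup. Pisa}, 6:511--559, 1979.

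\bibitem{CDFM} F.~Colombini, D.~Del Santo, F.~Fanelli, and G.~M\'etivier. The well-posedness issue in Sobolev spaces for hyperbolic systems with Zygmund-type coefficients. arXiv:1404.4654.

\bibitem{Doy} J.~Doyle. Analysis of feedback systems with structured uncertainties. \emph{IEE Proc. D}, 129:242--250, 1982.

\bibitem{Eng} K.-J. Engel. Generator property and stability for generalized difference operators. \emph{J. Evol. Equ.}, 13:311--334, 2013.

\bibitem{EKF} K.-J. Engel and M.~Kramar Fijav\v z. Flows on metric graphs with general boundary conditions. arXiv:2110.08553.

\bibitem{FZ} F.~Fanelli and E.~Zuazua. Weak observability estimates for 1-D wave equations with rough coefficients. arXiv:1305.0530.

\bibitem{GKS} I.~Gohberg, M.~A. Kaashoek, and A.~L. Sakhnovich. Canonical systems with rational spectral densities: explicit formulas and applications. \emph{Math. Nachr.}, 194:93--125, 1998.

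\bibitem{Gom} A.~M. Gomilko. Conditions on the generator of a uniformly bounded $C_0$-semigroup. \emph{Funct. Anal. Appl.}, 33:294--296, 1999.

\bibitem{JMZ} B.~Jacob, K.~Morris, and H.~Zwart. $C_0$-semigroups for hyperbolic partial differential equations on a one-dimensional spatial domain. \emph{J. Evol. Equ.}, 15:493--502, 2015.

\bibitem{JZ} B.~Jacob and H.~Zwart. \emph{Linear Port-Hamiltonian Systems on Infinite-dimensional Spaces}. Birkh\"auser, Basel, 2012.

\bibitem{KMN} M.~Kramar Fijav\v z, D.~Mugnolo, and S.~Nicaise. Linear hyperbolic systems on networks: well-posedness and qualitative properties. arXiv:2003.08281.

\bibitem{Kre} H.-O. Kreiss. Initial boundary value problems for hyperbolic systems. \emph{Comm. Pure Appl. Math.}, 23:277--298, 1970.

\bibitem{KW} H.~Kuettler and M.~Waurick. Exponential stability of port-Hamiltonian systems with unstructured, measurable Hamiltonian densities. arXiv:2610.41326.

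\bibitem{Lac} M.~T. Lacey. The two weight inequality for the Hilbert transform: a primer. arXiv:1304.5004.

\bibitem{LSU} M.~T. Lacey, E.~T. Sawyer, and I.~Uriarte-Tuero. A two weight inequality for the Hilbert transform assuming an energy hypothesis. arXiv:1001.4043.

\bibitem{LP} P.~Lax and R.~Phillips. Local boundary conditions for dissipative symmetric linear differential operators. \emph{Comm. Pure Appl. Math.}, 13:427--455, 1960.

\bibitem{NT} N.~Nikolski and S.~Treil. Linear resolvent growth of rank one perturbation of a unitary operator does not imply its similarity to a normal operator. \emph{J. Anal. Math.}, 87:415--431, 2002.

\bibitem{SF} D.-H. Shi and D.-X. Feng. Characteristic conditions of the generation of $C_0$ semigroups in a Hilbert space. \emph{J. Math. Anal. Appl.}, 247:356--376, 2000.

\bibitem{Tar} S.~Tarama. Energy estimate for wave equations with coefficients in some Besov type class. \emph{Electron. J. Differential Equations}, Paper No.~85, 2007.

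\bibitem{TW} S.~Trostorff and M.~Waurick. Characterisation for exponential stability of port-Hamiltonian systems. arXiv:2201.10367.

\bibitem{ZGMV} H.~Zwart, Y.~Le Gorrec, B.~Maschke, and J.~Villegas. Well-posedness and regularity of hyperbolic boundary control systems on a one-dimensional spatial domain. \emph{ESAIM Control Optim. Calc. Var.}, 16:1077--1093, 2010.

\end{thebibliography}
\end{document}
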